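\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\spn}{\mathrm{span}}

\title{\bf Identifiability in tree-dependent component analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree-dependent component analysis models a random vector as an invertible linear mixture of latent components whose density factorizes over an unknown tree. Permuting and scaling the components and mixing a leaf with its neighbor always preserve the model. We determine exactly when these are the only ambiguities, for every dimension, every tree and every positive density with a locally integrable logarithm. Identifiability fails if and only if the vector has an independent Gaussian component, or the second derivatives of the log-density satisfy one of four linear relations at neighboring vertices, or the density belongs to one exceptional four-dimensional family. No moment, smoothness or genericity conditions are needed. Examples show that non-Gaussianity alone identifies neither the components nor the shape of the tree.
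\end{abstract}

\section{Introduction}

\subsection{Tree-dependent component analysis}

In independent component analysis one looks for linear forms $s_1,\ldots,s_d$ of an observed vector $X\in\R^d$ that are mutually independent. The method rests on an identifiability theorem: the forms are unique up to order and scale if and only if at most one component is Gaussian \citep{comon}. Since independence is often too much to ask, \citet{bj02,bj03} proposed tree-dependent component analysis, which requires only that the density of $X$ have the form
\begin{equation}\label{eq:model}
\exp\Big\{\sum_{ij} f_{ij}\big(s_i(x),s_j(x)\big)\Big\},
\end{equation}
where $s_1,\ldots,s_d$ are linearly independent and the sum runs over the edges of a tree on $\{1,\ldots,d\}$. The forms, the tree and the potentials $f_{ij}$ are all unknown. For an application to natural images, see \citet{zoran}.

\citet[Section 3]{bj02} list three indeterminacies of \eqref{eq:model}. The components can be permuted, they can be scaled, and a leaf $s_i$ with neighbor $s_j$ can be replaced by $s_i+cs_j$. They also describe the many solutions of the Gaussian case. They then work under non-Gaussianity and measure the estimation error modulo the three indeterminacies. For which densities the list is complete has, to our knowledge, remained open.

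\subsection{Identifiability and dependent components}

Several neighboring problems are understood. Independent subspace analysis \citep{cardoso} allows arbitrary dependence within independent groups, and its uniqueness theory \citep{gutch} identifies the groups but no coordinates inside them. \citet{draisma} find the linear maps that preserve an entire Gaussian graphical model, whereas we ask about a single distribution and let the tree change. Among recent results, \citet{mesters} identify dependent components from zero patterns in moments or cumulants; \citet{welch} treat linear mixtures of nonlinear models with additive Gaussian noise, up to causal layers; and \citet{zhang} and \citet{xu} use several sufficiently different distributions to recover a latent Markov network and arbitrarily dependent components, respectively. None of these characterizes the identifiable densities in \eqref{eq:model}.

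Our main result, Theorem \ref{th:main}, is such a characterization. Its content is that identifiability is a local property. If $X$ has no independent Gaussian component and admits a second representation, then it admits one that differs from the first on at most two adjacent edges. There is a single exceptional family, in dimension four. The possible local changes are of four types, each equivalent to a linear relation among at most three second derivatives of the log-density.

We use several ideas from elsewhere. Studying a linear mixture through the Hessian of its log-density goes back to \citet{lin} and \citet{theis}. That independent blocks make higher-order tensors block diagonal, and can be read from them, is the principle behind cumulant methods, see \citet{souloumiac} and, for vector-valued functions, \citet{virta}. We apply it to third derivatives after conditioning on one linear form. The pendants and twins of our last step are modeled on those of distance-hereditary graphs \citep{bandelt}. Finally, we need two results from commutative algebra \citep{froberg,ehu}.

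Section \ref{sec:frame} develops the linear algebra of tree-structured coordinate systems and Section \ref{sec:prob} connects it to densities. Section \ref{sec:ident} contains the identifiability theorem, Section \ref{sec:ex} gives examples and Section \ref{sec:disc} lists remaining questions. All proofs are in the Appendix.

\section{Theoretical framework}\label{sec:frame}

\subsection{Frames and symmetric tensors}

Let $V=\R^d$ and let $V^*$ be the space of linear forms on $V$. For a subspace $U\subset V^*$, write $\Sy^kU$ for its $k$th symmetric power, viewed as a space of symmetric $k$-linear forms on $V$. Products of forms are symmetric tensor products. For $H\in\Sy^2V^*$, $T\in\Sy^3V^*$ and $u,v\in V$ we have the contractions $H(u)\in V^*$, $T(u)\in\Sy^2V^*$ and $T(u,v)\in V^*$. For a subspace $\cT\subset\Sy^3V^*$, the span of all $T(u)$ is denoted by $\cT(V)$.

A \emph{frame} $\Gamma$ is a basis $s_1,\ldots,s_d$ of $V^*$, its \emph{coordinates}, together with a tree on $\{1,\ldots,d\}$. The dual basis is $e_1,\ldots,e_d$ and $H_{ij}=H(e_i,e_j)$. Each edge $ij$ has a \emph{plane} $P_{ij}=\spn(s_i,s_j)$, called a leaf plane if $i$ or $j$ is a leaf. A \emph{point} of $\Gamma$ is a non-zero form in one of its planes, and a \emph{node} is a coordinate that is not a leaf. Points and nodes are considered up to scale. The nodes are exactly the points lying on more than one plane.

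Two frames are \emph{equivalent} if they have the same planes. For $d\geq3$ this means that they differ by permutation, scaling and leaf mixing, and for $d=2$ all frames are equivalent. We put $\Sy^k_\Gamma=\sum_{ij}\Sy^kP_{ij}$. As a tree has no triangles, comparing coefficients gives the following facts.
\begin{itemize}
\item[(F1)] $H\in\Sy^2_\Gamma$ if and only if $H_{ik}=0$ for all distinct non-neighboring $i,k$, and $T\in\Sy^3_\Gamma$ if and only if $T(u)\in\Sy^2_\Gamma$ for all $u$.
\item[(F2)] If $z\neq0$ and $z^2\in\Sy^2_\Gamma$, then $z$ is a point. Hence a two-dimensional subspace containing three distinct points is a plane.
\item[(F3)] If $\ell$ is a point and $\ell\lambda\in\Sy^2_\Gamma$, then $\lambda$ lies in the sum of the planes through $\ell$.
\end{itemize}

\subsection{Local changes of a frame}

Throughout, $\cH$ denotes a subspace of $\Sy^2V^*$ that contains a positive definite element. A frame \emph{fits} $\cH$ if $\cH\subset\Sy^2_\Gamma$. An edge $ij$ is then \emph{void} if, in some equivalent frame, $H_{ij}=0$ for all $H\in\cH$. Mixing a leaf outside the edge does not affect $H_{ij}$. Two inequivalent frames are \emph{adjacent} if some three-dimensional subspace contains two planes of each and all their other planes coincide.

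\begin{lemma}\label{lem:moves}
Let $d\geq3$ and let $\Gamma$ fit $\cH$. Some frame adjacent to $\Gamma$ fits $\cH$ if and only if, in some frame equivalent to $\Gamma$, one of the following relations holds for all $H\in\cH$:
\begin{itemize}
\item[i)] $H_{ij}=0$, where $ij$ is an edge;
\item[ii)] $H_{ij}=aH_{kj}$, where $a\neq0$, $i$ and $k$ are distinct neighbors of $j$, and $i$ is a leaf;
\item[iii)] $H_{ii}=aH_{kk}$, where $i$ and $k$ are distinct leaves with the same neighbor;
\item[iv)] $H_{jj}+\alpha H_{ij}+\beta H_{jk}=0$, where $j$ has exactly two neighbors, $i$ and $k$.
\end{itemize}
The adjacent frame can be chosen to keep every coordinate except $s_i$ in ii, $s_i$ and $s_k$ in iii, and $s_j$ in iv.
\end{lemma}

\subsection{Orthogonality and common tensors}

A positive definite $H$ defines the inner product $\langle a,b\rangle=H^{-1}(a,b)$ on $V^*$, which is the covariance under the Gaussian law with precision $H$. If $H\in\Sy^2_\Gamma$, this law is Markov over the tree \citep{lauritzen}. Hence
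\begin{equation}\label{eq:markov}
\langle a,b\rangle=\langle a,s_j\rangle\langle s_j,b\rangle/\langle s_j,s_j\rangle
\end{equation}
whenever $a$ and $b$ lie in the spans of two subtrees whose only common vertex is $j$. Moreover, the precision of the marginal on a subtree differs from the corresponding block of $H$ only in the diagonal entries of vertices having neighbors outside the subtree. In particular, for an edge $ij$ we have $\langle s_i,s_j\rangle=0$ if and only if $H_{ij}=0$.

We write $a\perp b$ if $\langle a,b\rangle=0$ for \emph{every} positive definite $H\in\cH$. Since $\langle a,b\rangle$ is rational in $H$, it is enough to check this on a non-empty open subset of $\cH$.

\begin{lemma}\label{lem:orth}
Let $\Gamma$ fit $\cH$ and have no void edge.
\begin{itemize}
\item[i)] If every leaf plane contains a point $z$ with $z^2\in\cH$, then no points $a,b$ of $\Gamma$ satisfy $a\perp b$.
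\item[ii)] Let $\cT(V)\subset\cH$, and assume for every leaf $i$ that $s_i^2\in\cH$ or that $T(e_i)\neq0$ for some $T\in\cT$. Let $A\perp B$ be subspaces with $\cT\subset\Sy^3A+\Sy^3B$. Then $A$ and $B$ do not both contain a point of $\Gamma$. Furthermore, $A$ contains a point unless $\cT\subset\Sy^3B$.
\end{itemize}
\end{lemma}

The next lemma is our substitute for the Darmois--Skitovich theorem. It says that a third-order tensor shared by two frames comes entirely from the points where they meet.

\begin{lemma}\label{lem:cubic}
Let $\Gamma$ and $\Gamma'$ have no common plane and no common node. Then $\Sy^3_\Gamma\cap\Sy^3_{\Gamma'}$ is spanned by tensors $z^3$ and $z^2\lambda$, where $z$ is a common point. In the second type $\lambda\in P$, where $P$ is the only plane through $z$ in one frame and is contained in the sum of the planes through $z$ in the other.
\end{lemma}

\section{Probability structure}\label{sec:prob}

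The following is our only distributional assumption. It holds, for example, for every continuous positive density.

\begin{assumption}\label{as:density}
The random vector $X$ has a density $e^f$ on $\R^d$, where $f$ is locally integrable.
\end{assumption}

A frame \emph{represents} $X$ if $e^f$ has the form \eqref{eq:model} almost everywhere. The model is \emph{identifiable} at $X$ if all frames representing $X$ are equivalent. We say that $X$ has an \emph{independent Gaussian component} if, for some basis $\xi_1,\ldots,\xi_d$ of $V^*$, the variable $\xi_1(X)$ is Gaussian and independent of $(\xi_2(X),\ldots,\xi_d(X))$.

Derivatives of $f$ are taken in the sense of distributions. With $\varphi$ ranging over smooth functions of compact support, define
\[
\cH_f=\Big\{\int f\,\nabla^2\varphi\Big\}\subset\Sy^2V^*,\qquad
\cT_f=\Big\{\int f\,\nabla^3\varphi\Big\}\subset\Sy^3V^*.
\]
For smooth $f$ these are the spans of the values of $\nabla^2f$ and $\nabla^3f$.

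\begin{lemma}\label{lem:density}
Under Assumption \ref{as:density} the following hold.
\begin{itemize}
\item[i)] $\cH_f=\R Q+\cT_f(V)$ for some positive definite $Q$.
\item[ii)] A frame represents $X$ if and only if it fits $\cH_f$.
\item[iii)] $X$ has an independent Gaussian component if and only if some $u\neq0$ satisfies $T(u)=0$ for all $T\in\cT_f$.
\end{itemize}
\end{lemma}

\section{Identifiability of the model}\label{sec:ident}

\subsection{From global to local ambiguity}

We argue by cutting the tree at a node. To glue the pieces back together we must remember that the cut point has to remain a coordinate, and this is the role of the set $\cR$ below.

\begin{definition}
A \emph{system} $(Q,\cT,\cR)$ consists of a positive definite $Q\in\Sy^2V^*$, a subspace $\cT\subset\Sy^3V^*$ such that no $u\neq0$ has $T(u)=0$ for all $T\in\cT$, and a finite set $\cR$ of non-zero forms with $r^3\in\cT$ for $r\in\cR$. A frame is \emph{admissible} if it fits $\cH=\R Q+\cT(V)$ and every $r\in\cR$ is, up to scale, one of its coordinates.
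\end{definition}

Call an admissible frame \emph{exceptional} if $d=4$, $\cR=\emptyset$, and it is equivalent to a path $s_1,s_2,s_3,s_4$ such that, for some basis $z_1,z_2$ of $P_{23}$,
\[
\cT\subset\spn(s_1^3,z_1^3,z_2^3,s_4^3),\qquad
Q\in\spn(s_1^2,z_1^2,z_2^2,s_4^2,s_1s_2,s_3s_4).
\]

\begin{theorem}\label{th:local}
Let $\Gamma$ be admissible for a system and not exceptional. If some admissible frame is not equivalent to $\Gamma$, then some admissible frame is adjacent to $\Gamma$.
\end{theorem}

For the proof, consider a \emph{minimal counterexample}: one with the smallest $d$ and, subject to this, the largest $\dim\cT$. Then $d\geq4$, since any two inequivalent frames are adjacent when $d=3$. Call an admissible frame that is not equivalent to $\Gamma$ a \emph{rival}. A \emph{separation} of a frame is the pair of spans $U_1,U_2$ of two subtrees that partition the edges and have at least one edge each. Thus $U_1\cap U_2$ is spanned by a node.

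\begin{lemma}\label{lem:minimal}
In a minimal counterexample the following hold.
\begin{itemize}
\item[i)] No rival shares a separation with $\Gamma$.
\item[ii)] An admissible frame adjacent to a rival is a rival.
\item[iii)] $\cT=\Sy^3_\Gamma\cap\Sy^3_{\Gamma'}$ for every rival $\Gamma'$.
\item[iv)] There is no non-trivial decomposition $V^*=A\oplus B$ with $\cH\subset\Sy^2A+\Sy^2B$. In particular, no admissible frame has a void edge.
\end{itemize}
\end{lemma}

Conditioning on a common point breaks both trees into independent branches. Comparing the two sets of branches gives the next lemma, which reduces Theorem \ref{th:local} to a problem about finitely many linear forms.

\begin{lemma}\label{lem:transversal}
In a minimal counterexample, let $\Gamma'$ be a rival. Then $\Gamma$ and $\Gamma'$ have no common plane, no common point is a node of either frame, and $\cT$ is spanned by the cubes of the common points.
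\end{lemma}

\subsection{The identifiability criterion}

Write $\partial_i$ for the derivative in the direction $e_i$, that is, the partial derivative with respect to $s_i$ in the frame under consideration.

\begin{theorem}\label{th:main}
Let $d\geq3$, let $X$ satisfy Assumption \ref{as:density} and let $\Gamma$ represent $X$. The model fails to be identifiable at $X$ if and only if one of the following holds in some frame equivalent to $\Gamma$, where $a,b,\alpha,\beta$ denote real constants.
\begin{itemize}
\item[\rm(C1)] $\partial_i\partial_jf=0$ for an edge $ij$.
\item[\rm(C2)] $\partial_i\partial_jf=a\,\partial_k\partial_jf$, where $a\neq0$, $i$ and $k$ are distinct neighbors of $j$, and $i$ is a leaf.
\item[\rm(C3)] $\partial_i^2f=a\,\partial_k^2f$ for distinct leaves $i,k$ with the same neighbor.
\item[\rm(C4)] $\partial_j(\partial_j+\alpha\partial_i+\beta\partial_k)f=0$, where $j$ has exactly two neighbors, $i$ and $k$.
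\item[\rm(C5)] $X$ has an independent Gaussian component.
\item[\rm(C6)] $d=4$, the tree is the path $1,2,3,4$, and
\[
f=h_1(s_1)+h_2(z_1)+h_3(z_2)+h_4(s_4)+a\,s_1s_2+b\,s_3s_4,\qquad ab\neq0,
\]
for some functions $h_1,\ldots,h_4$ and some basis $z_1,z_2$ of $\spn(s_2,s_3)$.
\end{itemize}
\end{theorem}

The local conditions have simple meanings. Under (C1) the two sides of an edge are independent. Under (C2) the potentials of the two edges add up to $(as_i+s_k)g(s_j)$, apart from functions of single coordinates. Under (C3) the two leaves are conditionally Gaussian given their neighbor, with proportional conditional variances. Under (C4) the conditional density of $s_j$ given the other components is, up to exchanging $i$ and $k$, proportional to
\[
\exp\{g(s_i-\alpha s_j)+h(s_k-\beta s_j)\}\quad\text{or}\quad\exp\{s_jg(s_i)+h(s_k-\beta s_j)\}.
\]

The population contrast of \citet{bj02} vanishes exactly at the frames representing $X$, so Theorem \ref{th:main} also says precisely when its minimizer is Fisher consistent. \citet{bj03} allow forests as well, and these reduce to the case of trees.

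\begin{corollary}\label{cor:forest}
Let $X$ satisfy Assumption \ref{as:density}, have no independent Gaussian component, and factorize over a forest without void edges. All such factorizations split $V^*$ into the same subspaces, one for each tree. They all have the same planes if and only if no tree with at least three vertices satisfies {\rm(C2)}, {\rm(C3)}, {\rm(C4)} or {\rm(C6)} for its marginal density.
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{Non-Gaussian models that are not identifiable}

On any tree with $d\geq3$, take
\begin{equation}\label{eq:quartic}
f=\text{const}-\sum_is_i^4+\sum_{ij}J_{ij}s_is_j,\qquad J_{ij}\neq0.
\end{equation}
The tails are too light for any non-zero linear form of $X$ to be Gaussian. Nevertheless (C2) holds at every leaf $i$. If $j$ is its neighbor and $k$ is another neighbor of $j$, we may delete $s_i$ and insert $J_{ij}s_i+J_{jk}s_k$ between $s_j$ and $s_k$. This turns a star on four vertices into a path, so even the unlabeled tree is not determined.

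A random walk bridge has $f=\sum_{j=0}^dh_j(s_{j+1}-s_j)$ with $s_0=s_{d+1}=0$. It satisfies (C4) with $\alpha=\beta=1$, whatever the laws of the increments. The corresponding change of frame exchanges two consecutive increments.

\subsection{An identifiable model}

In \eqref{eq:quartic}, replace $J_{ij}s_is_j$ by $-s_i^2s_j^2$ on the leaf edges only. We check the conditions, writing all functions in the original coordinates. Leaf mixing replaces $e_j$ by $e_j+\sum c_ie_i$, the sum being over the leaves at $j$. On a leaf edge we then have $\partial_i^2f=-12s_i^2-2s_j^2$ and $\partial_i\partial_jf=-4s_is_j+c_i\partial_i^2f$, while on the other edges $\partial_i\partial_jf=J_{ij}$. This excludes (C1)--(C3). It also excludes (C6), under which $\partial_1^2f$ depends on a single form. In (C4), cancelling $s_is_j$ and $s_i^2$ for a leaf neighbor $i$ forces $c_i^2=1/6$, and the coefficient of $s_j^2$ is then at most $-12+2/3$. The tails exclude (C5). Hence this model is identifiable on every tree, although all its inner interactions are bilinear.

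\section{Discussion}\label{sec:disc}

Three questions remain. First, some assumption such as \ref{as:density} is needed, since a finitely supported law is Markov over every tree in almost every basis. Densities with restricted support are not covered here.

Second, our result concerns the population. The distance of $f$ from the six conditions should govern how accurately the frame can be estimated, and finite-sample bounds of this kind would be useful.

Third, one may replace trees by chordal graphs. The theorem of \citet{froberg} used for Lemma \ref{lem:cubic} holds for all of them, but two frames can then meet in sets of higher dimension, and we do not know whether ambiguity remains local.

\appendix
\section{Proofs of results}

\begin{proof}[Proof of Lemma \ref{lem:moves}]
We first construct the new frames. In case i, name the ends so that $j$ has another neighbor $k$, and replace the edge $ij$ by $ik$. In case ii, replace $s_i$ by $m=as_i+s_k$ and the edges $ij,jk$ by the path $s_j,m,s_k$. This frame fits because $H_{ij}s_is_j+H_{kj}s_ks_j=H_{kj}s_jm$ and $s_i\in\spn(m,s_k)$. In case iii, definiteness gives $a>0$. Rescale so that $a=1$ and rotate $(s_i,s_k)$ by $\pi/4$.

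In case iv, definiteness gives $(\alpha,\beta)\neq0$, and the terms of $H$ containing $s_j$ are
\[
H_{ij}s_j(2s_i-\alpha s_j)+H_{jk}s_j(2s_k-\beta s_j).
\]
Put $\eta=s_i-\alpha s_j$ and $\varepsilon=s_k-\beta s_j$. If $\alpha\beta\neq0$, these terms lie in $\spn(\eta^2,\varepsilon^2,s_i^2,s_k^2)$, and we replace $s_j$ by $\eta/\alpha+s_k/\beta=s_i/\alpha+\varepsilon/\beta$. If $\alpha=0$, they lie in $\spn(s_i\varepsilon,s_is_k,\varepsilon^2,s_k^2)$. We then replace $s_j$ by $\varepsilon$ and join both $\varepsilon$ and $s_k$ to $s_i$. The case $\beta=0$ is symmetric.

Conversely, let an adjacent frame fit $\cH$, and let $E=P_{ij}+P_{jk}$ be the subspace in the definition. Call $m\in\{i,j,k\}$ attached if it has a neighbor outside $\{i,j,k\}$. The subtree hanging from an attached $m$ meets $E$ only in $s_m$ and does not meet the other hanging subtrees. By connectedness $s_m$ lies on one of the two new planes in $E$ and is a node of the new frame.

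Let $u,v\in\spn(e_i,e_j,e_k)$ be non-zero vectors annihilating the first and second new plane, respectively. Then $u_mv_m=0$ for attached $m$. So each plane of the new frame is annihilated by $u$ or by $v$, and $H(u,v)=0$ for all $H\in\cH$. If $i$ is not attached it is a leaf, and leaf mixing replaces $(u_i,v_i)$ by $(u_i+cu_j,v_i+cv_j)$. The same applies to $k$.

Suppose that one new plane is an old one, say $u=e_k$. Then $v_jH_{jk}+v_kH_{kk}=0$ and $v\notin\R e_i$, so $v_j\neq0$ by definiteness. By attachment or leaf mixing $v_k=0$, which gives i. Otherwise neither $u$ nor $v$ is a multiple of $e_i$ or $e_k$, and up to symmetry there are three cases.

If $u_j=v_j=0$, then $u_iv_iu_kv_k\neq0$. So $i$ and $k$ are leaves and iii holds. If $u_j\neq0=v_j$, then $v_iv_k\neq0$, and by attachment or leaf mixing $u_i=u_k=0$. Hence $v_iH_{ij}+v_kH_{kj}=0$. One new plane is $\spn(s_i,s_k)$, and it meets the other in a point different from $s_i$ and $s_k$. A plane has at most two nodes, so $i$ or $k$ is a leaf and ii holds. Finally, if $u_j=v_j=1$, then $j$ is not attached, and by attachment or leaf mixing $u_iv_i=u_kv_k=0$. This gives iv.
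\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:orth}]
A product of rational functions vanishes identically only if a factor does. So in the setting of \eqref{eq:markov}, $a\perp b$ if and only if $a\perp s_j$ or $b\perp s_j$. As no edge is void, it follows that $a\not\perp b$ whenever $a,b$ are coordinates of one frame equivalent to $\Gamma$. This proves part i for $d\leq2$. Let $d\geq3$. Differentiating $\langle a,b\rangle$ with respect to $H$ in the direction $z^2$ gives $-\langle a,z\rangle\langle z,b\rangle$, and so
\begin{equation}\label{eq:update}
a\perp b\ \text{ and }\ z^2\in\cH\quad\Longrightarrow\quad a\perp z\ \text{ or }\ b\perp z.
\end{equation}
Suppose that a point $a\in P_{ij}$ satisfies $a\perp s_i$, where $s_i$ is a node. Then $j$ is not a leaf, for otherwise $a$ could be taken as a coordinate. Choose a point $z$ with $z^2\in\cH$ in a leaf plane beyond $j$. It is a coordinate of an equivalent frame, so $z\not\perp s_i$ and $z\not\perp s_j$. Now \eqref{eq:update} gives $a\perp z$, and \eqref{eq:markov} gives $a\perp s_j$. Thus $a\perp a$, which is absurd. By \eqref{eq:markov}, points on different planes therefore never satisfy $a\perp b$. For points on the same plane, apply \eqref{eq:update} with $z$ in another leaf plane.

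For part ii, note that $A\cap B=0$ and write $T=T_A+T_B$. Enlarge $\cH$ by the squares of all points in $A\cup B$. Adding $cz^2$, $c>0$, to $H$ changes $\langle a,b\rangle$ by a multiple of $\langle a,z\rangle\langle z,b\rangle$. So $A$ and $B$ stay orthogonal on an open subset of the enlarged space, and $A\perp B$ persists. For a leaf $i$, the range of $T(e_i)$ lies in the leaf plane and is the direct sum of the ranges of $T_A(e_i)$ and $T_B(e_i)$. If it is non-zero, the leaf plane has a point in $A\cup B$. Part i now gives the first claim.

By (F1), $T_A\in\Sy^3_\Gamma$. If $T_A\neq0$, take the smallest subtree whose span $W$ satisfies $T_A\in\Sy^3W$. If it is a single vertex, that coordinate lies in $A$. Otherwise, for an end vertex $i$ of the subtree, the range of $T_A(e_i)$ is non-zero and lies both in $A$ and in a plane.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cubic}]
Let $R=\bigoplus_k\Sy^kV$ be the ring of polynomials on $V^*$. The ideal $I$ of the union of the planes of $\Gamma$ is generated by the products $e_ie_k$ over distinct non-neighbors, and $\Sy^3_\Gamma$ is the annihilator of $I_3$. Define $J$ in the same way for $\Gamma'$. We must find the annihilator of $(I+J)_3$.

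We use two results on Castelnuovo--Mumford regularity. First, the ideal generated by the non-edges of a chordal graph has a linear resolution \citep{froberg}, so $R/I$ and $R/J$ have regularity one. Second, if $M,N$ are finitely generated graded $R$-modules with $\dim\mathrm{Tor}_1(M,N)\leq1$, then $\mathrm{reg}(M\otimes N)\leq\mathrm{reg}\,M+\mathrm{reg}\,N$ \citep[Corollary 3.1, where this case is credited to Sidman and Caviglia]{ehu}.

Projectively the frames are unions of real lines with no line in common. So they meet in finitely many points, all real, and $\dim\mathrm{Tor}_1(R/I,R/J)\leq1$. Hence $\mathrm{reg}\,R/(I+J)\leq2$, and $I+J$ agrees with its saturation in degree three. The annihilator of $(I+J)_3$ is therefore spanned by the functionals supported at the points of the intersection scheme.

Near such a point $z$, one of the frames is a single line, with plane $P$. The other ideal is generated by quadrics that do not all vanish on this line, so the scheme has length at most two at $z$. The length is two exactly when $P$ lies in the tangent space of the other frame, which is the sum of its planes through $z$. Evaluation at $z$ is the tensor $z^3$, and differentiation at $z$ along $\lambda\in P$ is a multiple of $z^2\lambda$.
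\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:density}]
If $\cH_f$ had no positive definite element, separation of convex sets would give a non-zero positive semidefinite matrix $B$ with $\mathrm{tr}(B\nabla^2f)=0$. For a smooth probability density $\varphi$ of compact support, $f*\varphi$ would then be harmonic in the first $m\geq1$ of suitable linear coordinates. By the mean value property and Jensen's inequality, the exponential of a harmonic function on $\R^m$ is not integrable. This contradicts $e^{f*\varphi}\leq e^f*\varphi$. A test function is a sum of derivatives of test functions exactly when its integral is zero. So $\cT_f(V)$ has codimension at most one in $\cH_f$, and part i follows since positive definiteness is an open condition.

If \eqref{eq:model} holds, the mixed second differences of $f$ in non-neighboring coordinates vanish, so the frame fits $\cH_f$. Conversely, let $A_i$ average over $s_i$ against a fixed test function of integral one. Then
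\[
f=\sum_{I\subset\{1,\ldots,d\}}\ \prod_{i\in I}(1-A_i)\prod_{i\notin I}A_i\,f.
\]
The term indexed by $I$ depends only on the coordinates in $I$, and vanishes if $I$ contains distinct $i,k$ with $\partial_i\partial_kf=0$. This gives part ii.

The condition in part iii says that $\partial_uf$ is affine. Let $\xi$ be its linear part. Integrability forces $\xi(u)<0$, so $f$ is the sum of a concave quadratic in $\xi$ and a function of the forms vanishing at $u$. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minimal}]
Suppose that a rival shares the separation $U_1,U_2$, with $U_1\cap U_2=\R t$. The two frames have different planes on one side, say in $U_1$. Write $Q=Q_1+Q_2$ with $Q_m\in\Sy^2U_m$, moving a multiple of $t^2$ so that $Q_1$ is positive definite on the dual of $U_1$. Let $\cT_1$ consist of the $T_1\in\Sy^3U_1$ with $T-T_1\in\Sy^3U_2$ for some $T\in\cT$, and let $\cR_1=(\cR\cap U_1)\cup\{t\}$. We have $t^3\in\cT_1$. A direction annihilating $\cT_1$ thus vanishes on $t$, and its extension by zero on $U_2$ annihilates $\cT$. So $(Q_1,\cT_1,\cR_1)$ is a system, and both restricted frames are admissible. They are not exceptional, as $\cR_1\neq\emptyset$. By minimality the restriction of $\Gamma$ has an adjacent admissible frame. Gluing this at $t$ to the part of $\Gamma$ in $U_2$ gives an admissible frame adjacent to $\Gamma$, a contradiction. This proves i.

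Part ii holds because adjacency is symmetric and depends only on the planes. Replacing $\cT$ by $\Sy^3_\Gamma\cap\Sy^3_{\Gamma'}$ gives another counterexample, so iii follows from the maximality of $\dim\cT$.

If $\Gamma$ had a void edge, any $r\in\cR$ in its plane would be one of the two coordinates with $H_{ij}=0$, since $r^2\in\cH$. Lemma \ref{lem:moves} would then give an adjacent admissible frame. So Lemma \ref{lem:orth}.ii applies to $\Gamma$. A decomposition as in iv has $A\perp B$ and $\cT\subset\Sy^3A+\Sy^3B$. By the definition of a system, $\cT$ lies in neither summand. So $A$ and $B$ both contain points, which is impossible. Finally, a void edge in any admissible frame gives such a decomposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transversal}]
Let $\ell$ be a common point of $\Gamma$ and a rival $\Gamma'$. Put $V_0=\ker\ell$ and denote restriction to $V_0$ by a bar. In either frame, the planes $P_1,\ldots,P_r$ through $\ell$ restrict to lines spanned by forms $\sigma_1,\ldots,\sigma_r$, with $r=1$ unless $\ell$ is a node. The other planes restrict injectively. The frame becomes a forest of $r$ \emph{branches}, the $i$th of which is a frame having $\sigma_i$ as a coordinate. Let $V_0^*=\bigoplus B_i$ be the decomposition into the spans of the branches and $V_0=\bigoplus L_i$ the dual one. The restrictions of $\cH$ and $\cT$ are block diagonal, with blocks $\cH_i$ and $\cT_i$. Orthogonality in $V_0^*$ refers to the restriction of $\cH$. When both frames are needed, primes refer to $\Gamma'$.

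\emph{Step 1: removing void edges from the branches.}
Suppose that a branch of an admissible frame has a void edge. The frame itself has none, so this edge ends at $\sigma_i$ and $\sigma_i$ is a leaf of the branch. Thus we may take $\ell$ as a coordinate $s_j$, and $\sigma_i=\bar s_i$, where the vertex $i$ has exactly two neighbors, $j$ and $k$. Let $a,b$ be the basis of $P_{ik}$ in which the edge of the branch has zero coefficient. Neither is a multiple of $s_i$, or the edge would be void in the frame. If $k$ is not a leaf, one of them is $b=s_k$. If $k$ is a leaf, every element of $\cR\cap P_{ik}$ is a multiple of $a$ or $b$, and not both occur. We then name them so that $a$ does not occur, and take $s_k=b$.

In both cases $H_{ii}+\beta H_{ik}=0$ on $\cH$ for some $\beta$. Applied to $r^2$, this relation shows that no $r\in\cR$ has a non-zero coefficient on $s_i$. The construction for Lemma \ref{lem:moves}.iv now gives an adjacent admissible frame in which $\ell$ is a node with one more branch. So the branches of $\Gamma$ have no void edges. By Lemma \ref{lem:minimal}.ii, after finitely many such changes we may assume the same of $\Gamma'$. These changes keep $\ell$ a common point, and keep it a node if it was one. They also keep every common plane $P$, by (F2) and since $\Sy^3P\subset\cT$ by Lemma \ref{lem:minimal}.iii.

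\emph{Step 2: matching the branches.}
Each branch satisfies the leaf hypothesis of Lemma \ref{lem:orth}.ii. Indeed, a leaf $m$ other than $\sigma_i$ is a leaf of the frame, some $T(e_m)$ is non-zero, and its leaf plane restricts injectively. Suppose that $\sigma_i=\bar s_i$ is a leaf and $\bar T(e_i)=0$ for all $T$. With $\ell=s_j$, every $T(e_j)$ restricts on $L_i$ to a multiple of $\sigma_i^2$. If all these multiples were zero, then every $\bar H(e_i)$ would be a multiple of $\bar Q(e_i)$ and the edge at $\sigma_i$ would be void. Hence $\sigma_i^2\in\cH_i$.

Let $M_i\subset B_i$ be the span of the forms $\bar T(u,v)$ with $u\in L_i$ and $v\in V_0$. It is the smallest subspace with $\cT_i\subset\Sy^3M_i$. For $u\in L_i$ and $v\in L'_k$ we have $\bar T(u,v)\in M_i\cap M'_k$. So $M_i$ is the orthogonal sum of the spaces $M_i\cap M'_k$, and block diagonality in both frames gives $\cT_i\subset\sum_k\Sy^3(M_i\cap M'_k)$. By Lemma \ref{lem:orth}.ii at most one of these spaces is non-zero. By symmetry,
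\begin{equation}\label{eq:match}
\text{the non-zero spaces $M_i$ are exactly the non-zero spaces $M'_k$.}
\end{equation}

Let $N=\{u\in V_0:\bar T(u)=0\text{ for all }T\in\cT\}$. Then $N=\bigoplus N_i$, where $N_i=N\cap L_i$ has dimension $\dim B_i-\dim M_i$. For $u\in N$ we can write $T(u)=\ell\lambda$. Suppose that $\ell$ is a node of the frame and $u\in N_i$. Then $T(u)$ involves only $\ell$ and the coordinates of branch $i$, so $\lambda\in P_i$ by (F3). If also $\sigma_i(u)=0$, then $T(u)$ does not involve $\ell$ and so vanishes for all $T$, whence $u=0$. Therefore, at a node,
\begin{equation}\label{eq:residual}
\dim N_i\leq1,\qquad B_i=M_i+\R\sigma_i.
\end{equation}
In particular, a branch with $M_i=0$ is then a single leaf.

\emph{Step 3: there is no common node.}
Suppose that $\ell$ is a node of both frames. If $B_i=B'_k$, the preimages in $V^*$ of this space and of its orthogonal complement form a common separation. This is excluded by Lemma \ref{lem:minimal}.i.

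Suppose next that $B'_k\subsetneq B_i$ with $M_i=M'_k$. Then $C=B_i\cap\bigoplus_{m\neq k}B'_m$ is a line, and every $\bar H$ is block diagonal for
\[
V_0^*=B'_k\oplus C\oplus\bigoplus_{m\neq i}B_m.
\]
So every $H$ is a sum of three tensors in the symmetric squares of the three preimages, each unique modulo $\ell^2$. Form a frame by joining at $\ell$ the branch $k$ of $\Gamma'$, a leaf whose plane is the preimage of $C$, and the branches $m\neq i$ of $\Gamma$. By this uniqueness it fits $\cH$. It is admissible, because an $r\in\cR$ in branch $i$ has $\bar r\in M_i\subset B'_k$. It shares a separation with $\Gamma$, so it is equivalent to $\Gamma$. But it also shares one with $\Gamma'$, a contradiction. Exchanging the frames in the construction excludes $B_i\subsetneq B'_k$.

By \eqref{eq:match} and \eqref{eq:residual}, every $N_i$ and every $N'_k$ is therefore one-dimensional, and both frames have $r=\dim N$ branches. Let $Y=(\sum P_i)\cap(\sum P'_k)$. We claim that no non-zero $u\in N$ annihilates $Y$. Let $u=\sum u_i$, $u_i\in N_i$, annihilate $Y$, and write $T(u_i)=\ell\lambda_i$. By (F3), $\lambda_i\in P_i\cap Y$, so $\lambda_i(u)=0$. If $u_i\neq0$, then $\sigma_i(u)\neq0$, and hence $\lambda_i\in\R\ell$. Thus $T(u)=c\ell^2$. Let $w,w'$ be the vectors dual to $\ell$ in the two frames. Then $T(w,w')\in Y$, so $c=T(u,w,w')=0$. As $T$ was arbitrary, $u=0$.

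It follows that $\dim\bar Y\geq r$, so both the $\sigma_i$ and the $\sigma'_k$ span $\bar Y$. Suppose that $M_i=M'_k\neq0$. The orthogonal projection of this space onto $\bar Y$ lies in $\R\sigma_i\cap\R\sigma'_k$. It is non-zero for some $H$, by Lemma \ref{lem:orth}.ii with $A=M_i$ and $B=\R\sigma_i$. So $B_i=B'_k$ by \eqref{eq:residual}, which we have excluded.

Hence all $M_i$ vanish, both frames are stars with center $\ell$, and $\cR\subset\R\ell$. Every $\bar Q^{-1}\bar H$ is diagonal in two bases that differ by more than order and scale, so it has a repeated eigenvalue. A real vector space is not a finite union of proper subspaces, so $H_{ii}/Q_{ii}=H_{kk}/Q_{kk}$ on $\cH$ for two fixed leaves of $\Gamma$. Lemma \ref{lem:moves}.iii gives an admissible frame adjacent to $\Gamma$, a contradiction.

\emph{Step 4: there is no common plane.}
Suppose that $\ell$ is a node of at least one frame. After Step 1 it is, by Step 3, a node of exactly one, which we call $\Gamma_b$. In the other, $\Gamma_a$, it lies on a single plane $P$. From now on $P_i$, $M_i$ and $N_i$ refer to $\Gamma_b$. By \eqref{eq:match}, at most one $M_i$ is non-zero. We need two observations.
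\begin{itemize}
\item[(a)] If $u\in N_i$ and $P_i\neq P$, then $T(u)\in\R\ell^2$. Indeed, (F3) in $\Gamma_a$ gives $\lambda\in P_i\cap P$.
\item[(b)] If $u$ annihilates $P$ and $T(u)\in\R\ell^2$ for all $T$, then $u=0$. Indeed, $T(u)$ lies in the sum of the symmetric squares of the other planes of $\Gamma_a$, and $\ell^2$ does not.
\end{itemize}
If the frames have a common plane, choose $\ell$ to be a node of $\Gamma$ on it. This plane is then $P$, and its branch has $M_i\neq0$ because $\Sy^3P\subset\cT$. Any other branch $m$ has $M_m=0$ and so contains a non-zero $u\in N_m$. This $u$ annihilates $P$, contradicting (a) and (b).

\emph{Step 5: no common point is a node.}
By Steps 3 and 4, Lemma \ref{lem:cubic} now describes $\cT$ for every rival. Any contraction of $z^3$ or $z^2\lambda$ is divisible by $z$. Applying this to a non-zero $T(e_m)$ for a leaf $m$, we see that every leaf plane of either frame contains a common point. So Lemma \ref{lem:orth}.i applies to both frames.

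Return to the setting of Step 4. No $P_i$ equals $P$, so (a) and (b) give $\dim N\leq1$. Hence $\Gamma_b$ has exactly two branches at $\ell$. One is a leaf $\xi$ with $M_i=0$. The other starts at a coordinate $s$, which is a node since $d\geq4$. Let $u$ span $N$. Some generator from Lemma \ref{lem:cubic} has $T(u)=c\ell^2\neq0$, so it has $z=\ell$. As $\ell(u)=0$, it is of the second type. Thus $P\subset E=\spn(\xi,\ell,s)$, and $s\notin P$ because $P$ is not common.

Take a common point $x$ in a leaf plane of $\Gamma_b$ beyond $s$. Then $x\notin P$. By \eqref{eq:markov} in $\Gamma_a$, the projection of $x$ onto $P$ is a multiple of a fixed node $t\in P$ of $\Gamma_a$. By \eqref{eq:markov} in $\Gamma_b$ and Lemma \ref{lem:orth}.i, the projection of $x$ onto $E$ is a non-zero multiple of $s$ for generic $H$. So the projection of $s$ onto $P=\spn(\ell,t)$ is a multiple of $t$. In other words, the Gaussian marginal on $E$ is Markov over the path $\ell,t,s$. Its precision equals, modulo $s^2$, the part of $H$ on the two planes of $\Gamma_b$ in $E$.

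Replacing the path $\xi,\ell,s$ in $\Gamma_b$ by $\ell,t,s$ thus gives an adjacent frame that fits $\cH$. It is admissible, since $M_i=0$ implies $\xi^3\notin\cT$. If $\Gamma_b=\Gamma$, this is a contradiction. If $\Gamma_b=\Gamma'$, the new frame is a rival sharing the plane $P$ with $\Gamma$, contrary to Step 4. So no common point is a node, and the second type of generator in Lemma \ref{lem:cubic} does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Take a minimal counterexample and a rival $\Gamma'$, and call the common points \emph{marks}. By Lemma \ref{lem:transversal}, no mark is a node, the marks span $V^*$, and $\cH$ is spanned by $Q$ and the squares of the marks. Each mark lies on exactly one plane of each frame. By (F2), each plane has at most two marks and every element of $\cR$ is a mark. Every leaf plane has a mark, so Lemma \ref{lem:orth}.i applies, and we may take all leaf coordinates of both frames to be marks.

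\emph{Step 1: the marks form a basis.}
Otherwise, let $D$ be a minimal dependent set of marks. In either frame, consider the $k$ edges whose planes meet $D$. They form a subtree by minimality, and $k\geq2$. Each end edge of this subtree carries two elements of $D$, since its outer coordinate must cancel in the linear relation. Thus
\[
k+2\leq|D|=\dim\spn D+1\leq k+2.
\]
So the subtree is a path and its span is $\spn D$. If a mark lay outside this span, its projection onto the span would be non-zero for generic $H$. By \eqref{eq:markov} the projection would be a multiple of a node of each frame, which is impossible. Hence every such $D$ spans $V^*$ and both trees are paths. An inner plane has only one mark, since a second would create a dependent set within a shorter path.

List the marks as $z_0,\ldots,z_d$ along $\Gamma$, scaled so that $\sum z_j=0$. The forms $s_j=z_0+\cdots+z_j$, $0\leq j\leq d-1$, are the coordinates of an equivalent frame, and $Q=\sum_{j=1}^{d-2}\rho_js_j^2$ modulo squares of marks. Let $z_a,z_b$, $a<b$, be the marks on a leaf plane of $\Gamma'$. This is not a plane of $\Gamma$. Exchanging the labels $0,1$ or $d-1,d$ if necessary, we may assume $1\leq a<b\leq d-1$. The vector $u$ dual to this leaf of $\Gamma'$ annihilates the other marks and has $Q(u)\in\spn(z_a,z_b)$. Hence
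\[
\sum_{a\leq j<b}\rho_js_j\in\spn(s_a-s_{a-1},\,s_b-s_{b-1}).
\]
The coefficients of $s_{a-1}$ and $s_b$ show that the sum is zero, so $\rho_a=0$. Replacing the node $s_a$ by $s_{a-1}+z_{a+1}$ then gives a fitting frame adjacent to $\Gamma$. It keeps $z_0$ and $z_d$ as coordinates, and it remains to check admissibility. This can fail only if $a=1$ and $z_1\in\cR$, or if $a=d-2$ and $z_{d-1}\in\cR$, up to scale.

If $z_1\in\cR$, then $z_1$ is a leaf of $\Gamma$ and $z_0\notin\cR$. For $a=1$ we then use the identity $\rho_1=0$ with the labels $0,1$ exchanged, which changes neither the nodes nor the $\rho_j$. The other end is treated in the same way. Thus we obtain an admissible frame adjacent to $\Gamma$ in all cases, a contradiction.

\emph{Step 2: the structure of the two frames.}
For a mark $z$, let $z^*$ be the corresponding vector of the basis dual to the marks. A form \emph{involves} $z$ if it is non-zero at $z^*$. The following applies to either frame.

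Call an edge \emph{free} if its plane has no mark other than a leaf coordinate. On a free edge the squares of marks have zero coefficient, so $Q_{ij}\neq0$ by Lemma \ref{lem:minimal}.iv. Deleting the free edges leaves subtrees, which we call \emph{clusters}. Each mark lies in the span of a cluster, so each cluster is spanned by its marks and has as many marks as vertices. A cluster with one vertex is a leaf, called a \emph{pendant}. In any other cluster exactly one plane, the \emph{root}, has two marks, and the rest have one. A node in the root involves exactly its two marks. Orient the cluster away from the root. Each vertex outside the root is a node, and involves exactly the marks involved in its parent and the mark on the edge from its parent.

An \emph{exit} of a mark $z$ is a free edge $jk$ such that $s_j$ involves $z$. Different exits lead to different clusters. The components of $Q(z^*)$ outside the cluster of $z$ are precisely the non-zero forms
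\begin{equation}\label{eq:exit}
Q_{jk}\,s_j(z^*)\,s_k,\qquad jk\text{ an exit of }z.
\end{equation}
Call a vertex \emph{loose} if it has exactly two edges, one free and the other carrying exactly one mark that is not a coordinate. We claim that
\begin{equation}\label{eq:loose}
\text{a non-pendant mark has an exit, and a unique exit starts at a loose vertex.}
\end{equation}
If a vertex outside the root involves $z$, then so does one without children. This vertex is a node, so it has free edges, all of them exits, and it is loose if it has only one. Otherwise the cluster is a single plane, and each of its nodes has an exit. If there is only one exit, the plane is a leaf plane and its node is loose. This proves \eqref{eq:loose}.

Call distinct marks $y,z$ \emph{twins} if $Q(y^*)$ and $Q(z^*)$ are linearly dependent modulo $\spn(y,z)$. This notion does not refer to a frame. Two marks on a leaf plane are twins, as is seen by applying $Q$ to the vector dual to the leaf. Also, let $y$ be a pendant at a loose vertex $j$, and let $z$ be the non-coordinate mark on the other edge $jk$. Then $y,z$ are twins, because $z^*\in\R e_j$ and both $Q(y^*)$ and $Q(z^*)$ lie in $\spn(y,z,s_k)$.

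\emph{Step 3: an end of $\Gamma$.}
The frame $\Gamma$ has no loose vertex. For if $j$ were loose, with free edge $ij$ and mark $z$ on $jk$, the triples $(H_{jj},H_{ij},H_{jk})$ would be spanned by those of $Q$ and $z^2$. The pairs $(H_{ij},H_{jk})$ of these two tensors are linearly independent, so Lemma \ref{lem:moves}.iv would apply, and the node $s_j$ is not in $\cR$. By \eqref{eq:loose}, every non-pendant mark has at least two exits in $\Gamma$. Similarly, by Lemma \ref{lem:moves}.ii,
\begin{equation}\label{eq:required}
\text{a pendant of $\Gamma$ whose neighbor has another free edge belongs to $\cR$.}
\end{equation}

Let $y$ be a pendant of $\Gamma$ whose neighbor $t$ lies in the cluster $K$. We claim that any twin $z$ of $y$ is a pendant at $t$. Since $t\notin\spn(y,z)$, we have $Q(z^*)\in\spn(y,z,t)$. If $z$ were not a pendant, by \eqref{eq:exit} it would have exactly two exits, to $\{y\}$ and to $K$. The first forces $z$ to lie in $K$ and the second forbids it. So $z$ is a pendant, and \eqref{eq:exit} shows that its neighbor is $t$.

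The mark $y$ is not a pendant of $\Gamma'$, for otherwise $\spn(y,Q(y^*))$ would be a common plane. If $y\in\cR$, it is therefore a leaf of $\Gamma'$ with a second mark $z\notin\cR$ on its plane. Then $z$ is a twin of $y$, hence a pendant at $t$, contrary to \eqref{eq:required}. Thus no pendant of $\Gamma$ is in $\cR$. By \eqref{eq:required}, the neighbor of a pendant has no other free edge, and pendants of $\Gamma$ have no twins.

The clusters of $\Gamma$ with more than one vertex form a tree. Choose one of them, $K$, with at most one free edge that does not lead to a pendant. No vertex of $K$ has two free edges. So $K$ has no vertex outside its root, as one without children would be loose. Its marks $z_1,z_2$ have two exits, one from each end of the root. After scaling, $\Gamma$ thus contains a path
\[
y,\quad z_1+z_2,\quad z_1+\gamma z_2,\quad w,\qquad\gamma\neq0,1,
\]
whose inner vertices have degree two, where $y$ is a pendant and $w$ involves none of $y,z_1,z_2$. Scale $y$ and $w$ so that the entries of $Q$ on the two free edges equal one, and put $c=Q(z_1^*,z_2^*)$. Modulo $y$, $z_1$ and $z_2$, respectively,
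\begin{equation}\label{eq:rows}
Q(y^*)\equiv z_1+z_2,\qquad Q(z_1^*)\equiv y+w+cz_2,\qquad Q(z_2^*)\equiv y+\gamma w+cz_1.
\end{equation}

The mark $z_1$ has no twin. It is not a twin of the pendant $y$, nor of $z_2$, since $\gamma\neq1$. For any other mark $z$, symmetry of $Q$ shows that the coefficients of $y,z_1,z_2$ in $Q(z^*)$ are $0$, $w(z^*)$ and $\gamma w(z^*)$. If $z$ were a twin of $z_1$, the first would force $Q(z^*)\in\spn(z_1,z)$, and the other two would give $Q(z^*)\in\R z$. This contradicts Lemma \ref{lem:minimal}.iv. In the same way $z_2$ has no twin.

\emph{Step 4: the exceptional frame.}
In $\Gamma'$ the mark $y$ is not a pendant. By \eqref{eq:exit} and \eqref{eq:rows}, each of its exits ends at a coordinate in $\spn(z_1,z_2)$. Such a coordinate is a common point, so it is $z_1$ or $z_2$ and is a pendant of $\Gamma'$. If there were only one exit, \eqref{eq:loose} would give this pendant a twin. So both $z_1$ and $z_2$ are pendants of $\Gamma'$. By \eqref{eq:rows}, $c=0$ and their neighbors are $y+w$ and $y+\gamma w$.

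These are distinct nodes involving the same marks. By Step 2, this happens only for the two ends of a root. They therefore involve exactly two marks, and $w$ is a multiple of a mark. Being a coordinate of $\Gamma$, it is a leaf, and so a pendant. Thus $d=4$, and $\cR=\emptyset$ since both leaves are pendants. By \eqref{eq:rows} with $c=0$, the frame $\Gamma$ is exceptional. This final contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Conditions (C1)--(C4) are the relations of Lemma \ref{lem:moves} for $\cH_f$. Suppose that the model is not identifiable and (C5) fails. By Lemma \ref{lem:density}, $(Q,\cT_f,\emptyset)$ is a system whose admissible frames are those representing $X$. By Theorem \ref{th:local} and Lemma \ref{lem:moves}, either one of (C1)--(C4) holds or $\Gamma$ is exceptional. In the latter case all mixed third derivatives of $f$ vanish in the coordinates $s_1,z_1,z_2,s_4$. The mixed second derivatives are then constants proportional to the entries of $Q$. This gives (C6), or (C1) if $ab=0$.

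Conversely, each of (C1)--(C4) gives an inequivalent representation by Lemma \ref{lem:moves}. Under (C6), write $as_1s_2+bs_3s_4=z_1t_1+z_2t_2$, where $t_1,t_2$ is a basis of $\spn(s_1,s_4)$. The path $z_1,t_1,t_2,z_2$ represents $X$, and its middle plane is not a plane of $\Gamma$.

Under (C5), take $u$ as in Lemma \ref{lem:density}.iii and put $\xi=Q(u)$. Then $H(u)\in\R\xi$ for all $H\in\cH_f$, and the reflection $\theta x=x-2u\,\xi(x)/\xi(u)$ preserves every such $H$. On $V^*$ it sends $\xi$ to $-\xi$ and fixes the hyperplane $W$ of forms vanishing at $u$. The frame $\theta\Gamma$ represents $X$, so we are done unless $\theta$ permutes the planes of $\Gamma$, and hence also its nodes.

If $\theta$ fixes every plane, take a plane $P\not\subset W$. Its eigenlines are $\R\xi$ and $P\cap W$. Every node is an eigenvector, so in an equivalent frame these lines are spanned by the coordinates of $P$. As $\xi\perp W$, (C1) holds. Otherwise $\theta P\neq P$ for some plane $P$. Every plane meets $W$ and hence meets its image, so $P=P_{ij}$ and $\theta P=P_{kj}$ with $s_j\in W$. Both $i$ and $k$ are leaves, since a further plane through $s_i$ or $s_k$ would not meet its image. Taking $s_k=\theta s_i$ gives $e_k=\theta e_i$ and $H_{ii}=H_{kk}$, which is (C3). In both cases the model is not identifiable.
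\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forest}]
Let $B_i$ and $B'_k$ be the spans of the trees in two such factorizations. By Lemma \ref{lem:density}.iii the forms $T(u,v)$, $T\in\cT_f$, span $V^*$. As in the derivation of \eqref{eq:match}, $V^*$ is the orthogonal sum of the spaces $B_i\cap B'_k$ and $\cT_f$ is block diagonal for this sum. Lemma \ref{lem:orth}.ii then shows that the $B_i$ are the $B'_k$. The same lemma shows that no block splits further, so no frame representing a block has a void edge. Each block satisfies Assumption \ref{as:density} and fails (C1) and (C5), and we apply Theorem \ref{th:main} to it.
\end{proof}

\end{document}
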